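\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Susp}{Susp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\curv}{curv}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\p}{\mathsf{p}}

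\begin{document}

\title{Alexandrov spaces with local isometric torus actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an isometric local torus action on a compact Alexandrov space is determined, in every dimension and rank, by its weighted fiber space and one characteristic class. In cohomogeneity at most three we find all the values that these invariants take. The spaces may be non-orientable and may have boundary. In particular, we classify local circle actions on Alexandrov $4$-spaces and show that these spaces are equivariantly homeomorphic to Riemannian orbifolds.
\end{abstract}
\maketitle

\section{Introduction}

Lower curvature bounds in the sense of Alexandrov survive Gromov--Hausdorff limits and quotients by compact groups of isometries \cite{BGP}. Alexandrov spaces therefore appear in the study of both collapse and symmetry, and local torus actions belong to both subjects. Such an action is a decomposition of the space into \emph{fibers} which, near each fiber, is the orbit decomposition of an effective isometric action of the torus $T=T^k$.

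Local circle actions on closed $3$-manifolds were classified by Orlik and Raymond \cite{OR} and Fintushel \cite{F1}, and circle actions on closed Alexandrov $3$-spaces by N\'u\~nez-Zimbr\'on \cite{NZ}. These results have a common extension.

\begin{theorem}[Galaz-Garc\'ia and N\'u\~nez-Zimbr\'on \cite{GN}]\label{T:A}
Closed Alexandrov $3$-spaces with an isometric local circle action are classified by tuples
\[
\{b;\varepsilon,g,(f,k_1),(t,k_2),(s,k_3);\{(\alpha_i,\beta_i)\};(r_1,\dots,r_{s-k_3});(q_1,\dots,q_{k_3})\}.
\]
One with $2r$ topologically singular points is the connected sum of $r$ copies of $\Susp(\RP^2)$ and a closed $3$-manifold with a local circle action.
\end{theorem}

Since then, Corro, N\'u\~nez-Zimbr\'on and Zarei \cite{CNZ} have classified global $T^2$-actions on closed, orientable Alexandrov $4$-spaces, and have shown that these spaces are equivariantly homeomorphic to orbifolds. Circle actions on positively curved Alexandrov $4$-spaces were studied by Harvey and Searle \cite{HS2}. In a different direction, three-dimensional Seifert spaces with interval fibers were classified in \cite{GN2}. Those fibrations are not local actions and are not considered here.

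We allow any dimension $n$ and any rank $k$, and we assume nothing about orientability or boundary. The \emph{cohomogeneity} is $c=n-k$. Two spaces are \emph{equivalent} if some homeomorphism between them maps fibers onto fibers. In Section~\ref{S:LOCAL} we attach to a local action a \emph{system of invariants} $(B,\Lambda,\cL,e)$. Here $B$ is the fiber space, $\Lambda$ is the local system formed by the lattices of the acting tori, $\cL$ is the sheaf of characters that are trivial on the isotropy groups, and $e\in\Ext^2_B(\cL,\Z)$ is an Euler class. Our main result is as follows.

\begin{theorem}\label{T:B}
Let $n\geq k\geq1$ and consider compact, connected Alexandrov $n$-spaces, with or without boundary, with an isometric local $T^k$-action.
\begin{itemize}
\item[1.] Two such spaces are equivalent if and only if their systems of invariants are isomorphic. In that case the equivalence can be chosen equivariant.
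\item[2.] If $1\leq c\leq3$, the equivalence classes correspond bijectively to the isomorphism classes of admissible systems. These are the systems over a compact, connected base which are locally those of the linear blocks listed in Section~\ref{S:BLOCKS}.
\item[3.] If $c\leq3$, the space is equivalent to a Riemannian orbifold with an isometric local action, except possibly when $c=3$ and three faces of $B$, whose isotropy groups are circles in a common $2$-torus, meet at a point. In particular, there are no exceptions if $n\leq4$.
\end{itemize}
\end{theorem}

The case $(n,k)=(4,1)$ classifies local circle actions on Alexandrov $4$-spaces. As far as we know, this is new even for global actions. The bound $n\leq4$ is sharp: $T^2$ acts isometrically on $\Susp(\CC P^2)$, which is not an orbifold because it has local rational homology in degree $3$ at its poles. For $c\geq4$ we do not determine which systems occur. As the products $T\times B$ show, that problem includes deciding which spaces $B$ admit an Alexandrov metric.

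In cohomogeneity two the invariants become combinatorial. A \emph{label} is a subgroup of a torus isomorphic to $1$, $\Z_2$ or $S^1$. Let $B$ be a compact surface with a local system $\Lambda$ of lattices of rank $k$. A \emph{labeling} $\lambda$ consists of finitely many \emph{vertices} in $\partial B$ and a locally constant choice of a label in $(\Lambda_y\otimes\R)/\Lambda_y$ at the other points $y\in\partial B$, with different labels on the two sides of each vertex. Let $\Lambda^w$ be the tensor product of $\Lambda$ and the orientation system of $B$. A \emph{Seifert divisor} is a finite sum $D=\sum v_y\,y$ over interior points, with $v_y\in\Lambda^w_y\otimes\Q$. Two divisors have the same \emph{class} if their difference has coefficients in $\Lambda^w$ and vanishes in $H_0(B,\partial B;\Lambda^w)$.

\begin{theorem}\label{T:C}
Let $n\geq3$ and $k=n-2$.
\begin{itemize}
\item[1.] The equivalence classes in Theorem~\ref{T:B} correspond bijectively to the isomorphism classes of tuples $(B,\Lambda,\lambda,[D])$, where $B$ is any compact, connected surface, $\Lambda$ any local system of lattices of rank $k$, $\lambda$ any labeling and $[D]$ any class of Seifert divisors.
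\item[2.] Let $n=3$. Suppose that, among the boundary arcs labeled $\Z_2$, there are $r$ that meet the label $S^1$ at both ends and $r'$ that meet it at exactly one end. Relabeling these arcs by $S^1$ gives the tuple of a compact $3$-manifold $M$. The space is obtained from $M$ by connected sum with $r$ copies of $\Susp(\RP^2)$ and boundary connected sum with $r'$ closed cones over $\RP^2$.
\end{itemize}
\end{theorem}

Theorem~\ref{T:A} is the case in which $n=3$ and the label $1$ is absent (see Remark~\ref{R:A}). The classification in \cite{CNZ} is the case in which $n=4$, $\Lambda$ is constant, $B$ is orientable and all labels are circles. We also show that every space of cohomogeneity $1\leq c\leq 3$ collapses to its fiber space with a lower curvature bound (Corollary~\ref{C:COLLAPSE}).

Classifying torus actions by a class of degree two, obtained from the exponential sequence, is an established method. Haefliger and Salem \cite{HaSa} used it for locally equivalent actions on smooth orbifolds, and they also treated cohomogeneity two. For locally standard actions, see Yoshida \cite{Yo} and Karshon and Kuroki \cite{KK}; for locally standard pseudomanifolds, see Koike \cite{Ko} and the references there. Circle actions on $4$-manifolds were classified by Fintushel \cite{F2}. These works start from prescribed local structure. Here the Euler class lies in an Ext group and records the local structure as well. This is why part 1 of Theorem~\ref{T:B} holds in dimensions where no list of local models is available.

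Section~\ref{S:PRELIM} collects the results we quote. We define the invariants in Section~\ref{S:LOCAL} and find the local models in Section~\ref{S:BLOCKS}. Section~\ref{S:CONSTRUCT} realizes the admissible systems. Theorems~\ref{T:B} and~\ref{T:C} are proved in Section~\ref{S:CLASS}, and Section~\ref{S:COLLAPSE} concerns collapse.

\section{Preliminaries}\label{S:PRELIM}

\subsection*{Alexandrov spaces}
We use the following standard facts (see \cite{BBI,BGP}). Shortest paths do not branch. For complete length spaces a lower curvature bound is a local condition, and it passes to quotients by compact groups of isometries. A space with $\curv\geq1$ has finite fundamental group if its dimension is at least $2$. In dimension $1$ it is, by convention, a circle of length at most $2\pi$ or an interval of length at most $\pi$. In either case, if the distance to a closed subset has maximum greater than $\pi/2$, then the maximum is attained at a single point. Indeed, by comparison, a midpoint of two such points would be farther away.

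On a closed surface $S$ with $\curv\geq1$, the total angles $\theta_i$ at finitely many distinct points satisfy
\begin{equation}\label{E:GB}
\sum(2\pi-\theta_i)<2\pi\chi(S),
\end{equation}
by the Gauss--Bonnet theorem \cite{Ma}. For a surface with boundary, this applies to the double.

\subsection*{Group actions}
We write $C(\Sigma)$ and $C_1(\Sigma)$ for the open and closed cones over $\Sigma$. Given a $G$-space $V$ and a homomorphism $\varphi:G\to T$, we let $T\times_GV$ be the quotient of $T\times V$ by $g(t,v)=(t\varphi(g)^{-1},gv)$. The torus acts on it with orbit space $V/G$ and isotropy groups $\varphi(G_v)$.

\begin{thm}[{\cite[Proposition 4]{GS}, \cite[Theorem B]{HS}}]\label{T:SLICE}
Let $T$ act isometrically on an Alexandrov space, let $H$ be the isotropy group of a point $x$, and let $\nu$ be the space of directions at $x$ normal to the orbit. Then $\nu$ has $\curv\geq1$ and either is connected or consists of two points. A neighborhood of the orbit is equivariantly homeomorphic to $T\times_HC(\nu)$. The space of directions of the orbit space at the image of $x$ is $\nu/H$.
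\end{thm}

A compact group acting effectively and transitively on a connected manifold is a Lie group \cite{MZ}. A compact, connected Lie group acting effectively on a closed aspherical manifold is a torus \cite{CR}.

\subsection*{Torus bundles}
A local system $\Lambda$ with stalk $\Z^k$ defines a flat bundle of tori $\bT=(\Lambda\otimes\R)/\Lambda$, whose characters form the dual system $\Lambda^\vee$. Over a smooth orbifold $O$, possibly with corners, continuous and smooth principal $\bT$-orbibundles are both classified by the orbifold cohomology group $H^2_{\mathrm{orb}}(O;\Lambda)$. This follows from the exponential sequence and partitions of unity (cf.~\cite{HaSa}).

\begin{lem}\label{L:BUNDLE}
Let a compact Lie group $G$ act smoothly on a $2$-connected manifold $\Sigma$, with finite isotropy groups and trivial principal isotropy. Every principal $T$-orbibundle over $\Sigma/G$ is isomorphic to $T\times_G\Sigma$ for some $\varphi:G\to T$.
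\end{lem}

\begin{proof}
Such orbibundles are the quotients of $G$-equivariant principal $T$-bundles over $\Sigma$. By \cite{LMS}, the latter are classified by $H^2_G(\Sigma;\Z^k)$. As $\Sigma$ is $2$-connected, this group equals $H^2_G(\mathrm{pt};\Z^k)$. Each equivariant bundle is therefore pulled back from a point.
\end{proof}

\section{Local torus actions}\label{S:LOCAL}

For $k=1$, the following is the definition used in \cite{GN}.

\begin{definition}
An \emph{isometric local $T$-action} on a compact, connected Alexandrov space $X$ is a decomposition of $X$ into fibers with the following property. Each fiber has an open $\delta$-neighborhood, for some $\delta>0$, carrying an effective $T$-action which is isometric for the restricted metric and whose orbits are fibers.
\end{definition}

Small metric neighborhoods of a fiber are invariant, so the fiber space $B$ is Hausdorff. Being a quotient of $X$, it is then compact, metrizable and locally connected.

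\subsection*{The lattice of a local action}
We also need a topological notion. Let $B$ be locally compact, locally connected and metrizable, with a local system $\Lambda$ and torus bundle $\bT$. A \emph{$\bT$-space over $B$} is a Hausdorff space $X$ with a proper surjection $\p:X\to B$ and a continuous fiberwise action of $\bT$ which is transitive on each fiber. An \emph{isomorphism} of $\bT$-spaces is an equivariant homeomorphism over the identity of $B$. We write $H_y\subset\bT_y$ for the isotropy group over $y$, and put $B_0=\{y: H_y=1\}$.

If $B$ is connected, let $\hat B$ be a component of the covering of $B$ formed by the bases of the lattices $\Lambda_y$. Then $\hat X=X\times_B\hat B$ is a connected covering of $X$ with a global $T$-action.

\begin{lem}\label{L:LATTICE}
An isometric local action makes $X$ a $\bT$-space over its fiber space, and $T$ acts effectively and isometrically on the Alexandrov space $\hat X$. The set $B_0$ is open and dense. If $j:B_0\to B$ is the inclusion, then $\Lambda^\vee=j_*j^*\Lambda^\vee$.
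\end{lem}

\begin{proof}
An isometry of a connected open set $W\subset X$ that fixes a nonempty open set pointwise is the identity. Indeed, since shortest paths do not branch, it fixes every shortest path in $W$ that starts in the interior of its fixed set. That interior is therefore closed in $W$.

It follows that each nontrivial torsion element of $T$ has nowhere dense fixed set in each of the given neighborhoods. Every nontrivial closed subgroup of $T$ contains such an element. By Baire's theorem, the points with trivial isotropy are dense. They form an open set, as for any compact Lie group action.

Let $\mu,\mu'$ be two of the given actions and let $W$ be a component of their common domain. Let $F\subset W$ be a fiber on which both are free. By the results of \cite{MZ,CR} quoted above, the identity component of the compact group $\mathrm{Isom}(F)$ is a torus. It is abelian and transitive, hence simply transitive, so both actions identify $T$ with it. Thus the countably many closed sets
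\[
\{x\in W:\mu'(t,x)=\mu(At,x)\text{ for all }t\in T\},\qquad A\in\mathrm{GL}_k(\Z),
\]
cover a nonempty open set. One of them has an interior point, and so equals $W$ by the first paragraph. The automorphism $A$ is unique. These automorphisms form a locally constant cocycle, which defines $\Lambda$. The action on $\hat X$ preserves lengths for the lifted metric and is therefore isometric.

Finally, we repeat the argument of Kleiner's isotropy lemma. Let $\gamma$ be a shortest path between two free orbits of $\hat X$, and let $t$ fix an interior point of $\gamma$. Following $\gamma$ up to that point and $t\gamma$ afterwards gives another shortest path. Hence $t$ fixes the endpoint of $\gamma$, and $t=1$. Consequently, each neighborhood $U$ of a point of $B$ contains a neighborhood $U'$ such that $U'\cap B_0$ lies in one component of $U\cap B_0$. Together with density, this shows that $\Lambda^\vee\to j_*j^*\Lambda^\vee$ is bijective on stalks.
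\end{proof}

\subsection*{Fiber space invariants}
Let $X$ be a $\bT$-space over $B$. Denote by $\cR$ and $\cS=\cR/\Z$ the sheaves of continuous functions on $B$ with values in $\R$ and in $S^1$. An \emph{eigenfunction} over an open set $U$, with character $\chi\in\Lambda^\vee(U)$, is a continuous map $f:\p^{-1}(U)\to S^1$ such that $f(tx)=\chi(t)f(x)$. Eigenfunctions form a sheaf of abelian groups $\cE$. The homomorphism $f\mapsto\chi$ has kernel $\cS$. Its image is the \emph{character sheaf} $\cL\subset\Lambda^\vee$, and
\[
\cL_y=\{\chi\in\Lambda_y^\vee:\chi(H_y)=1\}.
\]
To see this, note that such a $\chi$ has an eigenfunction on the fiber over $y$. Extend it to a complex function, average against $\chi^{-1}$ over $T$, and divide by the modulus near the fiber. Thus $\cL$ and the isotropy groups determine each other.

\begin{definition}
The \emph{Euler class} $e\in\Ext^2_B(\cL,\Z)$ of $X$ is the class of the exact sequence of sheaves of abelian groups
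\begin{equation}\label{E:EULER}
0\to\Z\to\cR\to\cE\to\cL\to0.
\end{equation}
A \emph{system} is any quadruple $(B,\Lambda,\cL,e)$ with $B$ and $\Lambda$ as above, $\cL$ a subsheaf of $\Lambda^\vee$ and $e\in\Ext^2_B(\cL,\Z)$. An isomorphism of systems is a homeomorphism of the bases, covered by an isomorphism of the local systems, which preserves $\cL$ and $e$.
\end{definition}

For a principal bundle, the Ext group is $H^2(B;\Lambda)$ and $e$ is the usual Euler class, up to sign.

\begin{prop}\label{P:EULER}
Let $(B,\Lambda,\cL,e)$ be a system. Any two $\bT$-spaces with these invariants are isomorphic. If such a space exists over a neighborhood of each point, then one exists over $B$.
\end{prop}

\begin{proof}
We first claim that $\Ext^i_B(\cL,\cR)=0$ for $i>0$. Since $\cR$ is a sheaf of $\Q$-vector spaces and $\Q$ is flat, we may replace $\cL$ by $\cL\otimes\Q$ and work over $\Q$. Let $U$ be an open set on which $\Lambda$ is constant. Intersecting with a full flag of $\Q^k$ filters $\cL\otimes\Q$ over $U$, and the successive quotients are subsheaves of the constant sheaf $\Q$. Each of these is the extension by zero of $\Q$ from an open set $U'\subset U$. Its $i$-th Ext group into $\cR$ is thus $H^i(U';\cR)=0$. Hence the sheaves $\mathcal{E}xt^i(\cL,\cR)$ vanish for $i>0$, and
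\[
\Ext^i_B(\cL,\cR)=H^i(B;\mathcal{H}om(\cL,\cR))=0,
\]
because $\mathcal{H}om(\cL,\cR)$ is an $\cR$-module and hence fine. This proves the claim.

It follows that $\Ext^1_B(\cL,\cS)\to\Ext^2_B(\cL,\Z)$ is bijective, and likewise over open subsets. So $e$ determines, up to isomorphism, an extension
\[
0\to\cS\to\cE\to\cL\to0.
\]

We recover the space from this extension by fiberwise Pontryagin duality. Let $X(\cE)$ be the set of pairs $(y,u)$, where $y\in B$ and $u:\cE_y\to S^1$ is a homomorphism whose restriction to $\cS_y$ is evaluation at $y$. Give it the weakest topology for which the projection to $B$ and the functions $(y,u)\mapsto u(f_y)$, for all local sections $f$ of $\cE$, are continuous. This topology is Hausdorff. Let $t\in\bT_y$ act by $(tu)(f)=\chi(t)u(f)$, where $\chi$ is the image of $f$ in $\cL_y$. The fiber over $y$ is a torsor under $\Hom(\cL_y,S^1)$.

Suppose $\cE$ is the sheaf of eigenfunctions of a $\bT$-space $X$. Then $\Hom(\cL_y,S^1)=\bT_y/H_y$, so evaluation is a continuous equivariant bijection $X\to X(\cE)$. By properness it is a homeomorphism over each compact subset of $B$, and hence over $B$. This proves uniqueness.

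For existence, take the extension $\cE$ determined by $e$. Locally it is isomorphic to the extension given by the eigenfunctions of a $\bT$-space. By the preceding paragraph, $X(\cE)$ is locally isomorphic to that space. It is therefore a $\bT$-space whose sheaf of eigenfunctions is $\cE$.
\end{proof}

\begin{cor}\label{C:INTERIOR}
Let $B$ be a topological manifold with boundary. Two $\bT$-spaces over $B$ which have the same isotropy groups, and are isomorphic over the interior $B^\circ$, are isomorphic.
\end{cor}

\begin{proof}
The inclusion $i:B^\circ\to B$ satisfies $Ri_*\Z=\Z$. By adjunction, restriction gives an isomorphism $\Ext^2_B(\cL,\Z)\to\Ext^2_{B^\circ}(i^*\cL,\Z)$. The two Euler classes are therefore equal.
\end{proof}

\section{Fiber types and blocks}\label{S:BLOCKS}

Throughout this section $1\leq c\leq3$. For a label $K\subset T$, we identify the cone $C(K)$ with $[0,\infty)$, $\R$ or $\CC$, with its standard $K$-action.

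\subsection*{Block types}
A \emph{block} of cohomogeneity $c$ is a space $T\times_GV$ of one of the following types. Its \emph{center} is the orbit over $0\in V$. Its \emph{link} is $T\times_G\Sigma$, where $\Sigma$ is the set of unit vectors of $V$.

\medskip
\noindent\emph{Corner blocks.} Let $0\leq m\leq c$, let $K_1,\dots,K_m$ be distinct labels, and let $\Gamma\subset\mathrm{SO}(c-m)$ be a finite cyclic group. Set
\[
V=\R^{c-m}\times C(K_1)\times\dots\times C(K_m),\qquad G=\Gamma\times K_1\times\dots\times K_m.
\]
We require $\varphi$ to be injective on $\Gamma$ and to be the inclusion on each $K_i$. The orbit space is $(\R^{c-m}/\Gamma)\times[0,\infty)^m$, and we say that its $i$-th face is labeled $K_i$.

\medskip
\noindent\emph{Isolated blocks.} Here $c=3$, the homomorphism $\varphi$ is injective on $G_v$ for every $v\neq0$, and one of the following holds:
\begin{itemize}
\item[(a)] $V=\R^3$, and $G\subset\mathrm{O}(3)$ is finite and contains no reflection;
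\item[(b)] $V=\CC^2$, the kernel of $\varphi$ is finite, and $G\subset\mathrm{U}(2)$ is either the preimage of a finite subgroup of $\mathrm{U}(2)/S^1=\mathrm{SO}(3)$ or one of the groups
\[
G_{\alpha_1,\alpha_2}=\{(z,w)\in S^1\times S^1:z^{\alpha_1}=w^{\alpha_2}\},\qquad\alpha_1,\alpha_2\geq1.
\]
\end{itemize}

A flat metric on $T$ gives each block a quotient metric with $\curv\geq0$. If $\ker\varphi$ is finite, then $G$ acts on $T\times V$ with finite isotropy groups and the block is a Riemannian orbifold. Here we regard $[0,\infty)$ as $\R/\{\pm1\}$. The kernel is infinite only for a corner block whose three labels are circles in a common $2$-torus. We call such a block, and its center, \emph{degenerate}. In any block, each orbit other than the center is the center of a smaller corner block with $m\leq2$.

\begin{definition}
A system $(B,\Lambda,\cL,e)$ is \emph{admissible} of cohomogeneity $c$ if $B$ is compact and connected and each $y\in B$ has a neighborhood over which the system is isomorphic to that of a block of cohomogeneity $c$, with $y$ corresponding to the center.
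\end{definition}

\subsection*{Fiber types}
The next lemma allows us to recognize a block from its link.

\begin{lem}\label{L:CONE}
For $i=1,2$, let a compact Lie group $G_i$ act on a compact, connected, locally path connected metric space $\Sigma_i$ with finite fundamental group, and let $\varphi_i:G_i\to T$ be a homomorphism. Put $Y_i=T\times_{G_i}\Sigma_i$. Every equivariant homeomorphism $h:Y_1\to Y_2$ extends to one between the spaces $T\times_{G_i}C_1(\Sigma_i)$.
\end{lem}

\begin{proof}
Put $H_i=\varphi_i(G_i)$. The spaces in question are the mapping cylinders of the projections $q_i:Y_i\to T/H_i$.

Let $f:Y_i\to S^1$ be an eigenfunction with character $\chi$. The map $\sigma\mapsto f([1,\sigma])$ lifts to a function $\tilde f:\Sigma_i\to\R$. For $g\in G_i$ the difference $\tilde f\circ g-\tilde f$ is constant, and comparing maxima shows that it is zero. Hence $\chi(H_i)=1$. Conversely, every character trivial on $H_i$ has the eigenfunction $\chi\circ q_i$. So $Y_i$ determines $H_i$, and $H_1=H_2$. Taking $\chi=1$, we also see that each map $Y_i/T\to S^1$ lifts to $\R$.

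The maps $q_2\circ h$ and $q_1$ differ by a map $Y_1/T\to T/H_1$. By the last observation, there is an invariant continuous map $a$ from $Y_1$ to the Lie algebra of $T$ such that $q_2(h(x))=\exp(a(x))q_1(x)$. The maps $h_s(x)=\exp(-sa(x))h(x)$ form an equivariant isotopy with $h_0=h$ and $q_2\circ h_1=q_1$. Then $(x,s)\mapsto(h_s(x),s)$ is the desired extension.
\end{proof}

\begin{prop}\label{P:BLOCKS}
Let $T$ act effectively and isometrically on an Alexandrov space with cohomogeneity $1\leq c\leq3$. Each orbit has a neighborhood equivariantly homeomorphic to a block centered at that orbit.
\end{prop}

\begin{proof}
Let $H$ and $\nu$ be as in Theorem~\ref{T:SLICE} and put $S=\nu/H$. Free orbits are dense, as in Lemma~\ref{L:LATTICE}, so $H$ acts on $\nu$ with trivial principal isotropy. Thus $\dim\nu=\dim H+c-1$ and $\dim S=c-1$. If $c\geq2$, then $\nu$ is connected, and $Y=T\times_H\nu$ is an Alexandrov space with an effective isometric $T$-action of cohomogeneity $c-1$ and orbit space $S$. We argue by induction.

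\medskip
\noindent\emph{The case $c=1$.} If $S$ has two points, so does $\nu$. Then $H=1$ and the block is $T\times\R$. Otherwise $H$ acts simply transitively on $\nu$. So $H$ has at most two elements or is a torus, and a torus of dimension at least $2$ is excluded by its fundamental group. Hence $H$ is a label and the block is $T\times_HC(H)$.

\medskip
\noindent\emph{The case $c=2$.} By the previous case applied to $Y$, the isotropy is trivial over the interior of $S$ and is a label over each endpoint.

If $S$ is a circle, $\nu$ is a principal $H$-bundle over it and has infinite fundamental group. So $\nu$ is a circle and $H$ is a cyclic group of rotations, say of order $\alpha$. We obtain a corner block with $m=0$, and $S$ has length at most $2\pi/\alpha$.

Let $S$ be an interval with labels $K_1,K_2$. A shortest path between the two end orbits is a section of $\nu\to S$. Thus $\nu$ is $H\times S$ with the cosets of $K_1$ and $K_2$ collapsed at the respective ends, and it maps equivariantly onto $H/K_1K_2$. This group is connected, hence a torus, and the map is surjective on rational first homology because its restriction to an orbit is. If the torus were nontrivial, then $\dim\nu\geq2$ and $\pi_1(\nu)$ would be infinite. Hence $H=K_1K_2$. By Corollary~\ref{C:INTERIOR}, $T\times_HC(\nu)$ is a corner block, with $m=1$ if $K_1=K_2$ and $m=2$ otherwise.

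If the interval is longer than $\pi/2$, each end orbit is a single point, being the set of points farthest from the other. Then $K_1=H=K_2$. So $S$ has length at most $\pi/2$ when $m=2$.

\medskip
\noindent\emph{The case $c=3$.} Now $S$ is a surface with $\curv\geq1$. By the previous case applied to $Y$, it has finitely many interior points with nontrivial isotropy, of orders $\alpha_i$ and total angles at most $2\pi/\alpha_i$. It also has a finite number $l$ of boundary vertices, where the label changes and the angle is at most $\pi/2$. From \eqref{E:GB} we obtain
\begin{equation}\label{E:CHI}
\chi(S)-\sum\Bigl(1-\frac1{\alpha_i}\Bigr)-\frac l4>0.
\end{equation}
Over the interior of $S$, regarded as an orbifold with cone points of orders $\alpha_i$, the space $Y$ is a principal $T$-orbibundle. By Lemma~\ref{L:CONE}, it suffices to identify $Y$ with the link of a block.

Suppose $\partial S\neq\emptyset$, so that $S$ is a disk. Labels are constant along boundary arcs, so $l\neq1$. By \eqref{E:CHI}, either $l=0$ and there is at most one cone point, or $l\in\{2,3\}$ and there is none. In the latter case the $l$ labels are distinct. By Lemma~\ref{L:BUNDLE}, the part of $Y$ over the interior is $T\times_\Gamma\R^2$, with $\Gamma$ cyclic and $\varphi$ injective. Corollary~\ref{C:INTERIOR} now identifies $Y$ with the link of a corner block, with $m=1$ if $l=0$ and $m=l$ otherwise.

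Suppose $\partial S=\emptyset$. By \eqref{E:CHI} and the classification of $2$-orbifolds \cite{Sc}, either $S=\sph^2/\Gamma$ for a finite group $\Gamma\subset\mathrm{O}(3)$ without reflections, or $S$ is a sphere with two cone points of different orders $\alpha_1,\alpha_2\geq1$. The normalizer of the Hopf circle in $\mathrm{O}(4)$ is generated by $\mathrm{U}(2)$ and complex conjugation, and its quotient by that circle is $\mathrm{O}(3)$. In the first case let $G$ be the preimage of $\Gamma$. In the second let $G=G_{\alpha_1,\alpha_2}$. In both cases $S=\sph^3/G$ as an orbifold, so $Y=T\times_G\sph^3$ by Lemma~\ref{L:BUNDLE}. The isotropy groups $\varphi(G_v)$ of $Y$ have the same orders as the groups $G_v$, so $\varphi$ is injective on each $G_v$.

If $\varphi$ is trivial on the identity component $G^0$, then $G^0$ acts freely. We are then in the first case, and $Y=T\times_\Gamma\sph^2$ is the link of a block of type (a). Otherwise $\ker\varphi$ is finite and, since $T$ is abelian, no element of $G$ acts on $G^0$ by inversion. Hence $G\subset\mathrm{U}(2)$, and $Y$ is the link of a block of type (b).
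\end{proof}

\section{Constructing spaces with local torus actions}\label{S:CONSTRUCT}

Fix an admissible system. By Proposition~\ref{P:EULER}, it is the system of a compact $\bT$-space $X$ in which every fiber is the center of a block. We first give $X$ a smooth structure and then a metric. The first step uses the cutting construction familiar from toric topology (cf.~\cite{KK}).

\begin{prop}\label{P:SMOOTH}
Away from its finitely many degenerate fibers, $X$ has a smooth orbifold structure for which the local action is smooth. Near each degenerate fiber this structure is that of a block.
\end{prop}

\begin{proof}
Only finitely many fibers are not centers of corner blocks. Around them choose disjoint closed isolated blocks $T\times_GC_1(\Sigma)$ and remove their interiors. We are left with a $\bT$-space $X_1$ over a compact topological $c$-manifold $B_1$. The boundary of $B_1$ consists of labeled faces and of closed surfaces $S_j$, the orbit spaces of the links of the removed blocks.

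Let $E$ be the closure of the set of interior points of $B_1$ with nontrivial isotropy. If $c\leq2$, both $E$ and the set of corners are finite. If $c=3$, then $E$ is a locally flat, properly embedded compact $1$-manifold, and the corners form a finite union of circles and trivalent graphs in $\partial B_1\setminus E$. In dimensions at most three such a pair $(B_1,E)$ can be triangulated and smoothed, and graphs in surfaces are tame \cite{Bi,Mo}. We may thus make $B_1$ a smooth manifold with the prescribed corners, in which $E$ is a smooth submanifold transverse to the boundary. Branched covers of the normal disks of $E$, with the orders of the isotropy groups, make $B_1$ a smooth orbifold with corners.

Over the interior, $X_1$ is a principal $\bT$-orbibundle. Since $B_1$ and its interior have the same orbifold cohomology, this bundle is isomorphic to the restriction of a smooth orbibundle $P\to B_1$. In $P$, collapse the $K$-orbits over each closed face labeled $K$, and leave the part over the $S_j$ unchanged. The result has the same isotropy groups as $X_1$. By Corollary~\ref{C:INTERIOR}, we may identify it with $X_1$.

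Near a labeled face, $P$ has smooth charts $T\times_\Gamma(\R^{c-m}\times[0,\infty)^m)$ with coordinates $(t,x,\rho)$. The map
\[
(t,x,\rho)\mapsto[t,x,\sqrt{\rho_1},\dots,\sqrt{\rho_m}]
\]
identifies the corresponding part of $X_1$ with a corner block. After renumbering the faces, a change of charts has the form
\[
t'=A(t)\,u(x,\rho),\qquad x'=x'(x,\rho),\qquad\rho_i'=a_i(x,\rho)\,\rho_i,
\]
where $A$ is an automorphism of $T$, all functions are smooth, and $a_i>0$. Setting $\rho_i=|w_i|^2$ and $w_i'=\sqrt{a_i}\,w_i$, for $w_i\in C(K_i)$, lifts it to a smooth equivariant change of coordinates on $T\times V$. When $K_i=1$, the same formulas apply to $w_i\in\R$. These charts give $X_1$ the required structure.

Over $S_j$, the smooth orbibundle $P$ is equivariantly homeomorphic to the link of the removed block. The induced homeomorphism of $2$-orbifolds is isotopic to a diffeomorphism, and smooth orbibundles are classified by $H^2_{\mathrm{orb}}$. The two spaces are therefore equivariantly diffeomorphic. Glue the blocks back by such diffeomorphisms. By Lemma~\ref{L:CONE}, the result is equivariantly homeomorphic to $X$.
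\end{proof}

For an invariant Riemannian metric, the local actions preserve lengths of curves in their domains. To make them preserve distances, we must keep shortest paths inside these domains. We do this by shrinking the fibers, using a version of Cheeger's deformation \cite{Ch} twisted by $\Lambda$.

\begin{prop}\label{P:METRIC}
There are constants $\kappa$ and $C$, a length metric on $B$, and length metrics $d_\varepsilon$ on $X$, $\varepsilon>0$, such that:
\begin{itemize}
\item[(1)] $(X,d_\varepsilon)$ has $\curv\geq\kappa$ and is a Riemannian orbifold away from the degenerate fibers;
\item[(2)] $\p:(X,d_\varepsilon)\to B$ is a submetry with fibers of diameter at most $C\varepsilon$;
\item[(3)] for small $\varepsilon$, the fibers define an isometric local $T$-action.
\end{itemize}
\end{prop}

\begin{proof}
Using an invariant partition of unity, choose an invariant Riemannian orbifold metric $g$ away from the degenerate fibers which equals the block metric near them. In the same way, choose a smooth inner product $Q$ on the flat vector bundle $\p^*(\Lambda\otimes\R)$ which is constant along fibers and constant near each degenerate fiber.

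Let $Z_\varepsilon$ be the compact space $\bT\times_BX$, with the metric given by $\varepsilon^2Q+g$ in each flat trivialization $T\times\p^{-1}(U)$. Near the degenerate fibers, $Z_1$ is the product of a flat torus and an open subset of a block, so it has $\curv\geq0$ there. The rest of $Z_1$ lies in a compact subset of a Riemannian orbifold. Hence $Z_1$ has $\curv\geq\kappa$ for some $\kappa$. Multiplication by $\varepsilon$ in the Lie algebra of $T$ shows that $Z_\varepsilon$ is locally isometric to $Z_1$. So the same bound holds for every $\varepsilon$.

The map $Z_\varepsilon\to X$, $(t,x)\mapsto tx$, is locally the orbit map of the free isometric action $s(t,x)=(ts^{-1},sx)$. This action is global over the covering $\hat X$. The quotient metric on $\hat X$ descends to a metric $d_\varepsilon$ on $X$ satisfying (1).

The local action on $X$ is induced by translations of the first factor, so it preserves lengths. Dividing by both actions gives the quotient of $g$ on $B$, which is independent of $\varepsilon$. Each fiber of $X$ is a $1$-Lipschitz image of a torus with metric $\varepsilon^2Q$. This proves (2).

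Choose $\delta>0$ such that $\Lambda$ is constant on every ball of radius $4\delta$ in $B$, and let $C\varepsilon<\delta$. The $\delta$-neighborhood of the fiber over $y$ is the preimage of the $\delta$-ball about $y$. Any two of its points $x,x'$ are at distance less than $3\delta$. A shortest path between them thus lies over the $4\delta$-ball, where $T$ acts preserving lengths. Hence $d_\varepsilon(tx,tx')\leq d_\varepsilon(x,x')$ for all $t\in T$. Applying this to $t^{-1}$ gives equality, which proves (3).
\end{proof}

\section{Topological and equivariant classification}\label{S:CLASS}

\begin{proof}[Proof of Theorem~\ref{T:B}]
By Proposition~\ref{P:EULER}, an isomorphism of systems is covered by an equivariant homeomorphism. For the converse, we show that the system depends only on the map $\p:X\to B$. Let $\cR_X$ and $\cS_X$ be the sheaves of real and circle-valued continuous functions on $X$. Since $\p$ is proper with connected fibers and $\cR_X$ is fine, there is an exact sequence
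\[
0\to\Z\to\p_*\cR_X\to\p_*\cS_X\to R^1\p_*\Z\to0.
\]
The inclusions $\cR\subset\p_*\cR_X$ and $\cE\subset\p_*\cS_X$ map \eqref{E:EULER} to this sequence. The map is the identity on $\Z$. On the stalks of the last terms it is the isomorphism $\cL_y\to H^1(\bT_y/H_y;\Z)$. Thus $\p$ determines the abstract sheaf $\cL$ and the class $e$.

Since $B_0$ is dense and $\cL=\Lambda^\vee$ exactly over $B_0$, it is the largest open set on which $\cL$ is locally constant. By Lemma~\ref{L:LATTICE}, the inclusion $\cL\subset\Lambda^\vee$ is the natural map $\cL\to j_*j^*\cL$. So it too is determined by $\p$. This proves part 1.

Let $1\leq c\leq3$. Proposition~\ref{P:BLOCKS}, applied to $\hat X$, shows that the system of $X$ is admissible. Every admissible system is realized by Proposition~\ref{P:METRIC}. This proves part 2.

The realization is a Riemannian orbifold when there are no degenerate fibers. A degenerate fiber requires $c=3$ and $k\geq2$, hence $n\geq5$. If $c=0$, the space is a single fiber and is equivalent to a flat torus. This proves part 3.
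\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:C}]
By Proposition~\ref{P:BLOCKS}, $B$ is a compact surface and the isotropy along $\partial B$ is described by a labeling $\lambda$. Over the interior, $X$ is a principal orbibundle with finitely many cone points. By Corollary~\ref{C:INTERIOR}, this orbibundle and $\lambda$ determine $X$. We classify the orbibundle by Seifert's method of partial sections (cf.~\cite{OR}).

Let $F\subset B^\circ$ be a nonempty finite set containing the cone points. As $H^2(B^\circ\setminus F;\Lambda)=0$, there is a section $s$ over $B^\circ\setminus F$. Orient a small disk about $y\in F$. Over it, $X$ is $T\times_{\Z_\alpha}\CC$, where $\alpha\geq1$ and $\Z_\alpha$ is generated by $\zeta=e^{2\pi i/\alpha}$. Over a circle about $y$, the section $s$ is homotopic to
\begin{equation}\label{E:LOOP}
\theta\mapsto[\exp(\theta v_y),e^{2\pi i\theta/\alpha}],\qquad0\leq\theta\leq1,
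\end{equation}
for a unique $v_y\in\Lambda_y\otimes\Q$ with $\exp(-v_y)=\varphi(\zeta)$. Intrinsically, $v_y$ is the class of this loop in the fundamental group $\pi_1(\bT_y/H_y)$ of the block. It determines the block and changes sign with the orientation. We obtain a Seifert divisor $D=\sum v_y\,y$, which is unaffected by enlarging $F$.

Multiplying $s$ by a section of $\bT$ over $B^\circ\setminus F$ adds to $D$ the winding numbers of that section. Such sections represent all of $H^1(B^\circ\setminus F;\Lambda)$. The sequence of the pair $(B^\circ,B^\circ\setminus F)$ and Poincar\'e duality give an exact sequence
\[
H^1(B^\circ\setminus F;\Lambda)\to\bigoplus_{y\in F}\Lambda^w_y\to H_0(B,\partial B;\Lambda^w).
\]
Hence $[D]$ is independent of $s$, and every representative supported in $F$ comes from some section.

Suppose two spaces over $(B,\Lambda)$ have the same class. They then have sections $s,s'$ with the same divisor, and $ts\mapsto ts'$ is an isomorphism over $B^\circ\setminus F$. Near $y\in F$ both spaces are the same block. There the isomorphism is multiplication by a map from the punctured disk to $T$ with winding number zero. We may change this map inside the disk so that it equals $1$ near $y$. The spaces are thus isomorphic over $B^\circ$. With part 1 of Theorem~\ref{T:B}, this shows that the tuple is a complete invariant.

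To realize a tuple, start with $\bT$ over the complement of small disks about the support of $D$. Over each disk attach the block determined by $v_y$, matching the identity section with \eqref{E:LOOP}. Along $\partial B$, collapse the cosets of the labels, using the product of the two labels at a vertex. Every fiber of the resulting space is the center of a corner block, so Proposition~\ref{P:METRIC} applies. This proves part 1.

For part 2, a vertex with labels $S^1$ and $\Z_2$ has the block $(\CC\times\R)/\{\pm1\}$, the cone over $\RP^2$. All other blocks are manifolds, possibly with boundary. The relabeling removes all vertices of this kind, so $M$ is a manifold. It is obtained from $X$ by collapsing each fiber over the relabeled arcs to a point.

Let $J$ be one of these arcs. Cut off a small half-disk neighborhood $\Delta$ of $J$, containing no cone points, by an arc $\gamma$ with ends on the adjacent boundary arcs. By Corollary~\ref{C:INTERIOR}, $\p^{-1}(\Delta)$ is $S^1\times\Delta$ with the isotropy groups collapsed.

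If both ends of $\gamma$ are labeled $S^1$, then $\p^{-1}(\gamma)$ is a $2$-sphere. The orbit space of $\Susp(\RP^2)$ is a disk with two boundary arcs, labeled $S^1$ and $\Z_2$. So $\p^{-1}(\Delta)$ is $\Susp(\RP^2)$ minus an open ball about a topologically regular fixed point. If one end of $\gamma$ is labeled $1$, then $\p^{-1}(\gamma)$ is a properly embedded disk. In this case $\Delta$ is a triangle with isotropy groups $S^1$, $\Z_2$ and $1$ along its sides, so $\p^{-1}(\Delta)=C_1(\RP^2)$. In both cases the part of $M$ over $\Delta$ is a $3$-ball. This gives the stated sums.
\end{proof}

\begin{rem}\label{R:A}
Let $n=3$ and let $X$ be closed, so that the label $1$ is absent. The boundary circles of $B$ are labeled $S^1$, are labeled $\Z_2$, or alternate between the two. In Theorem~\ref{T:A}, these are counted by $f,t,s$, and those with nontrivial monodromy by $k_1,k_2,k_3$. The $r_i$ and $q_j$ count vertices, while $\varepsilon$ and $g$ complete the description of $(B,\Lambda)$. The class $[D]$ encodes the fractions $\beta_i/\alpha_i$ and the obstruction $b$. In particular, one normalizes $r_i,q_j>0$, and $b=0$ whenever $f+t+s>0$. In \cite{GN} an orientation is fixed in the orientable case. It may be added to our data, since our isomorphisms cover the identity of $(B,\Lambda)$.
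\end{rem}

\section{Local torus actions and collapse}\label{S:COLLAPSE}

Using the work of Mitsuishi and Yamaguchi \cite{MY}, it is shown in \cite[Section 6]{GN} that closed Alexandrov $3$-spaces which collapse to a surface without singular interval fibers carry local circle actions. The construction in Section~\ref{S:CONSTRUCT} gives a statement in the opposite direction, in every dimension. For global actions on manifolds, this way of collapsing is classical (see \cite{Ya}).

\begin{cor}\label{C:COLLAPSE}
Let $X$ be a compact, connected Alexandrov space with an isometric local torus action of cohomogeneity $1\leq c\leq3$. Then $X$ admits a sequence of Alexandrov metrics, with a uniform lower curvature bound and a uniform diameter bound, for which the local action is isometric and which converge in the Gromov--Hausdorff sense to a metric on the fiber space.
\end{cor}

\begin{proof}
The system of $X$ is admissible, so we may take the metrics $d_\varepsilon$ of Proposition~\ref{P:METRIC} with $\varepsilon\to0$. By part (2) of that proposition, the surjection $\p$ changes distances by at most $C\varepsilon$.
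\end{proof}

\begin{thebibliography}{99}

\bibitem{Bi} R.~H.~Bing, \emph{Locally tame sets are tame}, Ann. of Math. \textbf{59} (1954), 145--158.

\bibitem{BBI} D.~Burago, Yu.~Burago and S.~Ivanov, \emph{A course in metric geometry}, Amer. Math. Soc., 2001.

\bibitem{BGP} Yu.~Burago, M.~Gromov and G.~Perelman, \emph{A.~D.~Alexandrov spaces with curvature bounded below}, Russian Math. Surveys \textbf{47} (1992), 1--58.

\bibitem{Ch} J.~Cheeger, \emph{Some examples of manifolds of nonnegative curvature}, J. Differential Geom. \textbf{8} (1973), 623--628.

\bibitem{CR} P.~E.~Conner and F.~Raymond, \emph{Actions of compact Lie groups on aspherical manifolds}, Topology of Manifolds, Markham, 1970, 227--264.

\bibitem{CNZ} D.~Corro, J.~N\'u\~nez-Zimbr\'on and M.~Zarei, \emph{Torus actions on Alexandrov $4$-spaces}, arXiv:1902.09402.

\bibitem{F1} R.~Fintushel, \emph{Local $S^1$ actions on $3$-manifolds}, Pacific J. Math. \textbf{66} (1976), 111--118.

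\bibitem{F2} R.~Fintushel, \emph{Classification of circle actions on $4$-manifolds}, Trans. Amer. Math. Soc. \textbf{242} (1978), 377--390.

\bibitem{GN} F.~Galaz-Garc\'ia and J.~N\'u\~nez-Zimbr\'on, \emph{Three-dimensional Alexandrov spaces with local isometric circle actions}, arXiv:1702.06080.

\bibitem{GN2} F.~Galaz-Garc\'ia and J.~N\'u\~nez-Zimbr\'on, \emph{Classification of generalized Seifert fiber spaces}, arXiv:2409.02216.

\bibitem{GS} F.~Galaz-Garc\'ia and C.~Searle, \emph{Cohomogeneity one Alexandrov spaces}, Transform. Groups \textbf{16} (2011), 91--107.

\bibitem{HaSa} A.~Haefliger and \'E.~Salem, \emph{Actions of tori on orbifolds}, Ann. Global Anal. Geom. \textbf{9} (1991), 37--59.

\bibitem{HS} J.~Harvey and C.~Searle, \emph{Orientation and symmetries of Alexandrov spaces with applications in positive curvature}, J. Geom. Anal. \textbf{27} (2017), 1636--1666.

\bibitem{HS2} J.~Harvey and C.~Searle, \emph{Positively curved Riemannian orbifolds and Alexandrov spaces with circle symmetry in dimension $4$}, Doc. Math. \textbf{26} (2021).

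\bibitem{KK} Y.~Karshon and S.~Kuroki, \emph{Classification of locally standard torus actions}, arXiv:2507.15004.

\bibitem{Ko} Y.~Koike, \emph{On $3$-dimensional locally standard $T$-pseudomanifolds}, arXiv:2605.23112.

\bibitem{LMS} R.~K.~Lashof, J.~P.~May and G.~B.~Segal, \emph{Equivariant bundles with abelian structural group}, Contemp. Math. \textbf{19} (1983), 167--176.

\bibitem{Ma} Y.~Machigashira, \emph{The Gaussian curvature of Alexandrov surfaces}, J. Math. Soc. Japan \textbf{50} (1998), 859--878.

\bibitem{MY} A.~Mitsuishi and T.~Yamaguchi, \emph{Collapsing three-dimensional closed Alexandrov spaces with a lower curvature bound}, Trans. Amer. Math. Soc. \textbf{367} (2015), 2339--2410.

\bibitem{Mo} E.~E.~Moise, \emph{Geometric topology in dimensions $2$ and $3$}, Springer, 1977.

\bibitem{MZ} D.~Montgomery and L.~Zippin, \emph{Topological transformation groups}, Interscience, 1955.

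\bibitem{NZ} J.~N\'u\~nez-Zimbr\'on, \emph{Closed three-dimensional Alexandrov spaces with isometric circle actions}, Tohoku Math. J. \textbf{70} (2018), 267--284.

\bibitem{OR} P.~Orlik and F.~Raymond, \emph{On $3$-manifolds with local $\mathrm{SO}(2)$ action}, Quart. J. Math. Oxford \textbf{20} (1969), 143--160.

\bibitem{Sc} P.~Scott, \emph{The geometries of $3$-manifolds}, Bull. London Math. Soc. \textbf{15} (1983), 401--487.

\bibitem{Ya} T.~Yamaguchi, \emph{Collapsing and pinching under a lower curvature bound}, Ann. of Math. \textbf{133} (1991), 317--357.

\bibitem{Yo} T.~Yoshida, \emph{Local torus actions modeled on the standard representation}, arXiv:0710.2166.

\end{thebibliography}

\end{document}
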